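\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\VI}{V_{\mathrm I}}
\newcommand{\VII}{V_{\mathrm{II}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}
\title[Multi-step shape invariant potentials]{Multi-step Darboux transformations and the classification of shape invariant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A potential is shape invariant in $N$ steps if $N$ Darboux transformations reproduce it with a translated parameter. This property underlies the exact solvability of the potentials attached to exceptional Laguerre and Jacobi polynomials. We classify such potentials for arbitrary $N$, assuming only that the superpotentials are rational in the parameter. Up to Darboux transformations, they are the parameter-free potentials, five classical families, and two families defined by an implicit change of variable. The last two are shape invariant in two steps, and none of their Darboux transforms is shape invariant in one.
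\end{abstract}

\section{Introduction}

It is now understood that exceptional orthogonal polynomials arise from the classical ones by iterated Darboux transformations. The two-step construction of G\'omez-Ullate, Kamran and Milson \cite{GKM} was extended to any number of steps by Odake and Sasaki \cite{OS}, and it was proved in \cite{GGM} that every exceptional system is a Darboux transform of a classical one. In the Schr\"odinger picture, the Laguerre and Jacobi systems with a free parameter give families of potentials $V(x,s)$ in which Darboux transformations lead from $V(x,s)$ to $V(x,s+1)$. This is Gendenshtein's \emph{shape invariance} \cite{Gen}, and it allows eigenvalues and eigenfunctions to be computed recursively.

The problem of finding all shape invariant potentials is an old one \cite{CKS}. For a single step, Infeld and Hull \cite{IH} treated superpotentials that are Laurent polynomials in $s$, and Bougie, Gangopadhyaya and Mallow \cite{BGM} those that do not depend on $\hbar$. One step is often not enough. The known rational extensions of the Morse and Eckart potentials, for instance, change their degree under one step \cite{Q,OS2}, and the Natanzon potentials \cite{Nat} are in general not shape invariant in one step \cite{CGK}. Shape invariance in several steps was introduced by Barclay et al.\ \cite{Bar}, and two-step examples were obtained from particular ans\"atze in \cite{Su,RT}. The case in which the parameter enters only as an additive constant is the periodic dressing chain of Veselov and Shabat \cite{VS}. We know of no classification for any $N\geq2$.

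The question is therefore whether longer chains lead to exactly solvable potentials beyond the classical ones and their Darboux transforms. We answer it for superpotentials that are rational in $s$, with no bound on the number of steps and no assumption on the dependence on $x$. They do, and they contribute exactly two further families.

Several of our tools are borrowed. Trivial monodromy is used as in \cite{DG,Ob}, and the vector bundle of Lemma \ref{bundle} is modelled on those of Krichever and Novikov \cite{KN}. The residues $r_m$ of Section \ref{jost} are Gasymov's spectral data \cite{Gas}. Equation \eqref{dx} resembles the formulas for superintegrable surfaces of revolution in \cite{Val}.

The plan of the paper is the following. Section \ref{results} gives the definitions and states the classification (Theorem \ref{main}) and the properties of the two implicit families (Theorem \ref{implicit}). Section \ref{fact} collects the facts on factorizations that we need. In Section \ref{curve} we show that the potential lives on an algebraic curve, and we list the possible curves. Section \ref{proofs} identifies the potential on each of them.

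\section{Multi-step shape invariant potentials}\label{results}

Let $\cM$ be the field of meromorphic functions on a disc in the $x$-plane. We shrink the disc, or move it by analytic continuation, whenever convenient. Potentials are elements of $F=\cM(s)$. We write $f'=\partial f=df/dx$, $\sigma f(s)=f(s+1)$, $\Delta=\sigma-1$ and $H_V=-\partial^2+V$.

\begin{defi}
A \emph{Darboux step} replaces $V=W^2-W'+\lambda$ by $V+2W'$, where $W\in F$ and $\lambda\in\C(s)$. Two potentials are \emph{Darboux equivalent} if finitely many steps lead from one to the other, up to an additive function of $s$. A potential $V$ is \emph{shape invariant in $N$ steps} if there is a chain
\begin{equation}\label{chain}
V_j=W_j^2-W_j'+\lambda_j,\qquad V_{j+1}=V_j+2W_j',\qquad j=1,\dots,N,
\end{equation}
with $V_1=V$ and $V_{N+1}-\sigma V\in\C(s)$.
\end{defi}

We now define the implicit families. Fix complex numbers $a_1\ne a_2$, and let $g(x)$ be a nonconstant solution of
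\begin{equation}\label{gode}
g'=u,\qquad u=y_1^2+a_1=y_2^2+a_2,\qquad y_{1,2}=\frac12\Big(g\pm\frac{a_2-a_1}{g}\Big).
\end{equation}
Consider the two sets of data
\begin{align}
W_1&=sy_1-\frac{u}{2g}, & W_2&=sy_2+\frac u{2g}, & \lambda_1&=a_1s^2,\label{famI}\\
W_1&=(s-\tfrac12)y_1+\frac{y_2\sqrt u}{2g}, & W_2&=sy_2+\frac{y_1\sqrt u}{2g}, & \lambda_1&=a_1(s-\tfrac12)^2,\label{famII}
\end{align}
with $\lambda_2=a_2s^2$ in both. Let $\VI(s)$ and $\VII(s)$ be the corresponding potentials $W_1^2-W_1'+\lambda_1$.

\begin{theorem}\label{main}
A potential is shape invariant in some number of steps if and only if, after a change $V(x)\mapsto c^2V(cx+c_0)$, it is Darboux equivalent to one of the following. Here $S=ks+s_0$, with $k$ a nonzero integer, and all other constants are complex.
\begin{enumerate}
\item[(i)] A potential independent of $s$.
\item[(ii)] The radial oscillator $x^2+S(S-1)/x^2$.
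\item[(iii)] The Coulomb potential $S(S-1)/x^2-2Z/x$.
\item[(iv)] The Morse potential $e^{2x}+(2S-1)e^x$.
\item[(v)] The P\"oschl--Teller potential $(\alpha^2-\frac14)/\sinh^2x-(\beta^2-\frac14)/\cosh^2x$, where $\alpha,\beta$ are affine in $s$ with integer slopes of equal parity.
\item[(vi)] The Eckart potential $S(S-1)/\sinh^2x-2Z\coth x$.
\item[(vii)] $\VI(S)$.
\item[(viii)] $\VII(S)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{implicit}
The potentials $\VI$ and $\VII$ are shape invariant in two steps, with chains \eqref{famI} and \eqref{famII}. They are not Darboux equivalent to any potential in {\rm(i)--(vi)}, nor to any potential that is shape invariant in one step. If $a_1a_2\ne0$, they are not equivalent to each other, even after a translation of $s$.
\end{theorem}

The chains in Theorem \ref{implicit} are verified by substitution, using
\[
y_1+y_2=g,\qquad y_1'=uy_2/g,\qquad y_2'=uy_1/g,\qquad (\sqrt u)'=\sqrt u\,y_1y_2/g .
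\]
For example, \eqref{famI} gives $V_1=s(s-1)u+u^2/4g^2+(u/2g)'$ and $V_3=\sigma V_1$.

The ``if'' part of Theorem \ref{main} is then immediate. In (ii), (iii), (iv) and (vi), the superpotentials $x-S/x$, $Z/S-S/x$, $S+e^x$ and $Z/S-S\coth x$ raise $S$ by one. In (v), $-(\alpha+\frac12)\coth x-(\beta+\frac12)\tanh x$ raises both $\alpha$ and $\beta$ by one, and the signs of $\alpha,\beta$ are arbitrary. Since steps are reversible, shape invariance passes to every equivalent potential.

Class (i) contains the periodic dressing chains. Classes (ii) and (v) contain the potentials of the exceptional Laguerre and Jacobi polynomials with a free parameter, among them those of \cite{GKM,OS}. The family $\VI$ belongs to the Natanzon class. If $a_1<a_2<0$ and $g$ runs between the two positive zeros of $u$, it is a smooth real potential on the whole line. We have not found $\VII$ in the literature on shape invariance.

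\section{Rational factorizations}\label{fact}

\subsection{Intertwiners}
Let $K$ be a differential field of characteristic zero and $E$ a new constant. For $V\in K$, let $M_V$ be the first-order system for $(\psi,\psi')$ equivalent to $H_V\psi=E\psi$, over $K(E)$. It has no invariant line, since by comparison of degrees $y'+y^2=V-E$ has no solution in $K(E)$.

We recall some standard facts \cite{Ob,GGM}. An \emph{intertwiner} is a nonzero differential operator $\mathcal G$ with $H_V\mathcal G=\mathcal GH_{V_0}$. Its leading coefficient is constant. It acts on solutions by a matrix $G$, polynomial in $E$, whose determinant has constant coefficients and degree $\operatorname{ord}\mathcal G$. Conversely, a nonzero morphism $M_{V_0}\to M_V$ has its poles at constant values of $E$, and gives an intertwiner once they are cleared. We take $G$ \emph{primitive}, that is, free of scalar polynomial factors. If a root $e$ of $\det G$ lies in $K$, the kernel of $G(e)$ defines a Darboux step with $\lambda=e$, and this step is a right factor of $\mathcal G$.

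\begin{lemma}\label{descent}
If $V,V_0\in K$ are intertwined over an extension of $K$ with the same constants, then they are intertwined over $K$.
\end{lemma}
\begin{proof}
Take an intertwiner $\partial^n+g_1\partial^{n-1}+\dots+g_n$ of least order. The intertwining relation gives $g_i'\in K(g_1,\dots,g_{i-1})$. As there are no new constants, $g_i$ either lies in this field or is transcendental over it. If $g_i$ were the last transcendental coefficient, the derivation $\partial/\partial g_i$ would commute with $\partial$ and would produce an intertwiner of lower order.
\end{proof}

\begin{lemma}\label{rigid}
Consider two systems of rank two on the Riemann sphere. Suppose that, apart from regular singularities with trivial monodromy, they have the same singular points, and that one of the following holds.
\begin{enumerate}
\item[(1)] There are three regular singular points, the local monodromies have the same eigenvalues, and one system is irreducible.
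\item[(2)] There are one regular singular point and one unramified irregular point of Poincar\'e rank one. At the latter the formal solutions agree up to a formal meromorphic gauge, and the monodromies have the same trace, which differs from the trace of the formal monodromy.
\end{enumerate}
Then the systems are related by a rational gauge transformation.
\end{lemma}
\begin{proof}
This is classical. In (1) the monodromy representations agree by Riemann's theorem. In (2) the difference between the actual and the formal trace is a nonzero multiple of the product of the two Stokes multipliers, so the Stokes matrices agree after rescaling the formal solutions. In both cases the quotient of the fundamental matrices is single-valued and meromorphic on the sphere.
\end{proof}

We apply Lemma \ref{rigid} with numerical values of $s,E$ that are algebraically independent over the other constants. The gauge transformation solves a linear system, so it then exists with coefficients rational in $s,E$.

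\subsection{Orders of magnitude}
Let $|\cdot|$ be a non-archimedean absolute value with $|f'|\le\epsilon|f|$ for all $f$. A Darboux step satisfies $2WW'-W''=V'$. If $|W|>\epsilon$ this gives $|W||W'|=|V'|$, so in all cases
\begin{equation}\label{est}
|W'|^2\le\max(\epsilon^4,\ \epsilon|V'|).
\end{equation}
Hence a step preserves the leading part of $V'$ if $|V'|>\epsilon^3$. It also preserves that of $V-c$, for any constant $c$, if $|V-c|>\epsilon^2$.

For the degree in $s$, and for the order at $s=s_0$, we have $\epsilon=1$. We call $V$ \emph{unbounded} if $V'$ has positive degree in $s$. This property, and the leading coefficient of $V'$, are Darboux invariants. We call the chain \eqref{chain} \emph{normalized} if $V_{N+1}=\sigma V$, and we put $\bar F=\operatorname{Frac}(\cM\otimes\overline{\C(s)})$.

\begin{lemma}\label{steps}
Let $V\in\bar F$ be unbounded.
\begin{enumerate}
\item[(1)] No eigenfunction of $H_V$ has its square in $\bar F$, and $M_V$ has only scalar endomorphisms.
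\item[(2)] If $V,V_0\in F$ have normalized chains and are intertwined, then they are Darboux equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varphi^2\in\bar F$, then $|\varphi'/\varphi|\le1$, and so $|V'|\le1$. A primitive traceless endomorphism is nilpotent and nonzero at a root of its determinant, and there its upper right entry is the square of an eigenfunction. This proves (1).

For (2), let $G$ be the primitive matrix of the intertwiner, and let $T,T_0$ be the matrices of the two chains. By (1), $\sigma(G)T_0$ and $TG$ are proportional. Thus $G$ and $\sigma G$ degenerate at the same values of $E$, except possibly at the $\lambda_j$ of the two chains. A root of $\det G$ is therefore either a translate of some $\lambda_j$, or has a finite orbit under $\sigma$ and is constant. So all roots lie in $\C(s)$, and $G$ factors into steps.
\end{proof}

\subsection{Moving poles}
A monic irreducible polynomial in $\cM[s]$ is \emph{fixed} if it lies in $\C[s]$, and \emph{moving} otherwise. A moving polynomial does not divide its derivative. The completion of $F$ there is thus a field $\mathbb K((\xi))$, with $\mathbb K$ constant and $\xi'=1$. We call it \emph{apparent} for $V$ if $H_V\psi=E\psi$ has two independent solutions in $\mathbb K(E)((\xi))$. In that case $V=\ell(\ell+1)\xi^{-2}+O(1)$ with $\ell$ a non-negative integer \cite{DG}.

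\begin{lemma}\label{normal}
Let $V$ be shape invariant. After adding a function of $s$ to $V$, the chain is normalized, all moving poles are apparent, and
\begin{equation}\label{form}
V=U-2(\log\tau)'',\qquad U,\tau\in\cM[s],\quad \tau\text{ monic}.
\end{equation}
The same form holds for every $V_j$.
\end{lemma}
\begin{proof}
Steps preserve apparentness, so the finite set of non-apparent moving poles is invariant under $\sigma$. It is therefore empty. Let $\tau$ be the product of the moving poles with multiplicities $\ell(\ell+1)/2$. Then $U=V+2(\log\tau)''$ has only fixed poles.

By \eqref{est}, a pole of $V'$ at $s_0$ forces one at $s_0+1$, so $V'$ has no fixed poles. We may then subtract a function of $s$ to make $U$ a polynomial. By \eqref{est} again, the $W_j'$ have no fixed poles. Hence $V_{N+1}-\sigma V$ is a polynomial in $s$, which we absorb by adding a polynomial to $V$.
\end{proof}

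\begin{lemma}\label{bundle}
Let $K$ have an algebraically closed field of constants $C$, and let $t$ be a new constant. Suppose that $V=V_*-2(\log\tau)''$, with $V_*\in K$ and $\tau\in K[t]$ monic, and that all poles of $V$ are apparent. Then $V$ is obtained from $V_*$ by steps over $K(t)$ with $\lambda\in C$. If $K=\bar F$ and $V_*$ is unbounded, then $V=V_*$.
\end{lemma}
\begin{proof}
Define a vector bundle $\Lambda$ on the $t$-line $\mathbb P^1$ over $K(E)$, with generic fibre $M_V$. Where $V$ is regular, including $t=\infty$, its sections are the regular vectors. At a pole, they are the vectors with regular coordinates in a basis of Laurent solutions. The connection preserves $\Lambda$, and $\det\Lambda$ is trivial because Wronskians are constant. Hence $\Lambda\cong\mathcal O(n)\oplus\mathcal O(-n)$. If $n>0$, the global sections would span an invariant line in $M_V$. So $\Lambda$ is trivial, and evaluation at $t=\infty$ identifies its global sections with $M_{V_*}$.

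This gives an isomorphism $M_{V_*}\to M_V$ of determinant one. Its poles in $E$ are independent of $t$, and hence lie in $C$. The first claim follows by factoring it.

For the second claim, suppose that the first step depends on $t$. Specializing $t$ gives three distinct eigenfunctions $\varphi_i$ of $H_{V_*}$, with one eigenvalue and with $\varphi_i'/\varphi_i\in K$. The Wronskians show that $\varphi_i\varphi_j\in K$ for $i\ne j$. Then $\varphi_1^2\in K$, contrary to Lemma \ref{steps}. By induction no step depends on $t$.
\end{proof}

If $V$ is not unbounded, then $U'$ is independent of $s$. Lemma \ref{bundle}, with $t=s$, places $V$ in class (i). \emph{From now on $V$ is unbounded and is as in Lemma \ref{normal}.}

\section{The underlying algebraic curve}\label{curve}

\subsection{Expansion for large $s$}
We have
\begin{equation}\label{delta}
\Delta V=2\sum\nolimits_j W_j'.
\end{equation}
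Let $\nu=\deg V'$. Then $\deg W_j+\deg W_j'=\nu$, so $\deg W_j\ge1$. By \eqref{delta}, $\deg V=\nu$ and some $W_j$ has degree one. Hence $\nu\in\{1,2\}$.

Write $V=\sum_{n\le\nu}v_ns^n$, and let $u=v_\nu$, which is nonconstant. Call a step \emph{large} if $\deg W_j\ge2$. For the other steps write
\[
W_j=sw_j+b_j+O(1/s),\qquad \lambda_j=c_js^2+l_js+O(1),\qquad \Phi=\sum 1/w_j .
\]
If $\nu=2$ then $w_j^2=u-c_j$. If $\nu=1$ the $w_j$ are constants and $b_j=(u-l_j)/2w_j$. In both cases \eqref{delta} gives $\Phi u'=\nu u$.

For $\nu=2$, the terms of $\Phi$ with equal $c_j$ combine or cancel, leaving
\begin{equation}\label{dx}
dx=\frac{\Phi\,du}{2u},\qquad \Phi=\sum_{i=1}^r\frac{k_i}{y_i},\qquad y_i^2=u-a_i .
\end{equation}
Here $r\ge1$, the $a_i$ are distinct, and the $k_i$ are positive integers. Let $K_0=\C(u,w_j,u^{1/\nu})$. This differential field is the function field of a compact curve $\Gamma$.

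\begin{lemma}\label{alg}
The potentials $V_j$ and the superpotentials $W_j$ lie in $K_0(s)$, and $\tau\in K_0[s]$.
\end{lemma}
\begin{proof}
Solve \eqref{chain} order by order. The coefficient of $s^{n-1}$ in $2\sum W_j$ is $\Phi v_n$ plus a differential polynomial over $K_0$ in $v_{n+1},v_{n+2},\dots$. By \eqref{delta},
\begin{equation}\label{rec}
(\Phi v_n)'-nv_n=\text{a differential polynomial over $K_0$ in }v_{n+1},v_{n+2},\dots,
\end{equation}
and the homogeneous solution is $\Phi v_n=u^{n/\nu}$.

We first compute $U$. If $\nu=2$, then
\begin{equation}\label{bj}
2w_jb_j=v_1+w_j'+2\sum\nolimits_{i<j}w_i'-l_j ,
\end{equation}
so $2\sum b_j=\Phi(v_1+u)-\sum l_j/w_j$. Equation \eqref{rec} for $n=1$ becomes
\[
\big(\Phi(v_1+u)/\sqrt u\,\big)'=u^{-1/2}\big(\textstyle\sum l_j/w_j-eu\big)',
\]
where the constant $e$ comes from the large steps. Integration gives
\begin{equation}\label{v1}
\Phi v_1\in\operatorname{span}\{\sqrt u,\ \ u/w_j,\ \ 1/w_j\ (c_j=0),\ \ eu\}.
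\end{equation}
For either $\nu$, the coefficient of $s^{-1}$ in $\sum W_j$ is constant. Without large steps this reads
\begin{equation}\label{v0}
\Phi v_0=C_0+\sum_j\frac{b_j^2-b_j'-2\sum_{i<j}b_i'+C_j}{w_j},
\end{equation}
with constants $C_0,C_j$. Large steps add terms from $K_0$, which are affine in $u$ if $\nu=1$. Thus $U\in K_0[s]$.

By \eqref{rec}, the coefficients of $\tau$ lie in the ring of iterated integrals on $\Gamma$ minus a finite set. They have moderate growth, and each monodromy transformation $\varrho$ acts on them unipotently. Hence $\varrho^t\tau$ is the restriction to $t\in\Z$ of a polynomial in $t$. The potential $U-2(\log\varrho^t\tau)''$ is shape invariant for integer $t$, and so identically in $t$. Its poles are apparent by the argument of Lemma \ref{normal}, since each of them involves $s$. By Lemma \ref{bundle} it does not depend on $t$.

So $V$ is single-valued, $V\in K_0(s)$, and $\tau\in K_0[s]$. The same holds for each $V_j$, and then for $W_j=(V_j'+W_j'')/2W_j'$.
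\end{proof}

\subsection{Singular points}
In the rest of this section $\nu=2$. Let $t$ be a local coordinate at $p\in\Gamma$, and let $\theta>0$ be rational. The \emph{scale} $\theta$ at $p$ is the Gauss absolute value on $K_0(s)$ with $|s|>1$ and $|t|=|s|^{-\theta}$. It depends continuously on $\theta$, and $\epsilon=|t'/t|$.

Leading parts, denoted by bars, are homogeneous functions of $s$ and $t$. Up to a power of $s$, they are rational functions of $\xi=s^\theta t$. The shift $\sigma$ does not change them, and $\Delta$ acts on them as $\partial_s$. Since $|(\log\tau)''|\le\epsilon^2$, \eqref{chain} and \eqref{est} give the following test:
\begin{equation}\label{square}
\text{if $|U-\lambda_j|>\epsilon^2$, the leading part of $U-\lambda_j$ is a square.}
\end{equation}
Note that a Laurent polynomial with exactly two terms is not a square.

At a point over $u=\infty$ we have $\Phi\sim\kappa_p/\sqrt u$, where $\kappa_p=\sum\pm k_i$. If $\kappa_p\neq0$, then $x$ is a local coordinate, which we centre at $p$, and $u\sim\kappa_p^2/x^2$. Such points exist: take all signs equal.

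\begin{lemma}\label{poles}
There are no large steps. At a point over $u=\infty$ with $\kappa_p\ne0$ we have $V=O(x^{-2})$.
\end{lemma}
\begin{proof}
Otherwise there is a first scale at $p$ where $|sv_1|$, $|v_0|$, or $|\lambda_j|$ for some large step, equals $|s^2u|$. The steps that are not large give $\bar U=w^2$, where $w=-\kappa_ps/x+cx^{-n}$ with $n>1$ and possibly $c=0$.

Suppose that a large step has $|\lambda_j|=|U|$. Then $w^2-\bar\lambda_j=\tilde w^2$, so $w\pm\tilde w$ are monomials with constant product. This is impossible, because $w$ vanishes at $x=\infty$.

So $c\ne0$, and the large steps are negligible in \eqref{delta}. The others have $\bar W_j=\pm w$, with signs that do not change with $\theta$. Then \eqref{delta} gives $w\,\partial_sw=\kappa_p\,\partial_xw$, which forces $c=0$, a contradiction.
\end{proof}

The next lemma uses a known theorem \cite{SW,Wei}. If $H_V$ commutes with an operator that is not a polynomial in $H_V$, then $V$ solves a stationary KdV equation. Every local solution of such an equation is meromorphic on $\C$, and so are all its eigenfunctions.

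\begin{lemma}\label{finite}
Let $u$ and $x$ be finite at $p\in\Gamma$, and suppose that $a_i\ne u(p)$ for some $i$. Then the $W_j$ are meromorphic functions of $x$ near $p$, and $V$ has at worst an apparent singularity at $p$.
\end{lemma}
\begin{proof}
Put $x(p)=0$, and label the scales by $|x|=|s|^{-\theta}$. For small $\theta$,
\[
|V/s^2-u(p)|<1,\qquad |W_j/s-w_j(p)|<1 .
\]
By continuity and \eqref{chain}, the second inequalities persist as long as the first does and $\theta<1$. Suppose that the first fails for the first time at some $\theta<1$. There $V/s^2$ and $W_j/s$ have reductions $\bar u$ and $\bar w_j=\pm\sqrt{\bar u-c_j}$, which tend to $u(p)$ and $w_j(p)$ as $\xi\to\infty$, and $\bar u$ is nonconstant. Since $|\Delta V|\le|s|$, \eqref{delta} makes $\sum\bar w_j$ constant. The square roots are linearly independent, so $k_i=0$, a contradiction.

We therefore reach $\theta=1$. Put $X=sx$ and $T=(\partial+W_N)\cdots(\partial+W_1)$. The leading parts $\bar H,\bar T$ of the rescaled operators commute. At $X=\infty$ the symbol of $\bar T$ is $\prod(\zeta+w_j(p))$, which is not even in $\zeta$ because $k_i\ne0$. Hence $\bar V$ solves a stationary KdV equation, and $\bar H,\bar T$ have coefficients rational in $X$.

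Let $\varrho$ be the monodromy around $x=0$, and suppose that $(\varrho V-V,\varrho T-T)$ is nonzero. Its leading part $(\dot V,\dot T)$ has zero average under $\varrho$ and satisfies $[\bar H,\dot T]+[\dot V,\bar T]=0$. So $\dot V$ solves the variational equation of the stationary KdV equation, up to a variation of its constants. That variation contributes a $\varrho$-invariant term, which vanishes by averaging. Since all nearby solutions of the KdV equation are single-valued, so is $\dot V$, and hence $\dot V=0$. Then $\dot T$ commutes with $\bar H$, so it is single-valued and also zero. This contradiction shows that $V$ is meromorphic in $x$. The same holds for each $V_j$, and hence for each $W_j$.

The bound $|U|\le|s|^2$ at $\theta=1$ shows that $V=O(x^{-2})$, with exponents independent of $s$ and $E$. Put $E=es^2$, and let $\mathsf M$ be the monodromy of the rescaled equation along a generic circle $|X|=\mathrm{const}$. It is holomorphic at $s=\infty$, where it equals $I$. The enclosed poles other than $p$ are apparent, so $\operatorname{tr}\mathsf M$ is constant and equals $2$. The leading term of $\mathsf M-I$ is then nilpotent. It also commutes with the matrix of $\bar T$, which has distinct eigenvalues for generic $e$. Therefore $\mathsf M=I$.
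\end{proof}

\begin{lemma}\label{cases}
Every $c_j$ is $0$ or one of the $a_i$. Up to renumbering, one of the following holds:
\begin{align*}
&\mathrm{(a)}\ r=1,\ a_1\ne0; &&\mathrm{(b)}\ r=2,\ k_1=k_2,\ a_1a_2\ne0;\\
&\mathrm{(c)}\ r=2,\ k_1^2a_2=k_2^2a_1; &&\mathrm{(d)}\ r=1,\ a_1=0;\\
&\mathrm{(e)}\ r=2,\ k_1=k_2,\ a_1=0.
\end{align*}
\end{lemma}
\begin{proof}
For any other value of $c_j$, the function $w_j$ would be branched in $x$ at $u=c_j$, contrary to Lemma \ref{finite}.

Now regard $\Phi$ as a function on the curve of $\C(y_1,\dots,y_r)$, where it has $r2^{r-1}$ simple poles. By \eqref{dx} and Lemma \ref{finite}, its zeros with finite $u$ are simple and lie over $u=0$. Two such zeros cannot differ in just one sign of the $y_i$. So there are at most $2^{r-1}$ of them, and at most $2$ if $r=3$.

There are $2^{r-1}$ points over $u=\infty$. At each, $\Phi$ vanishes to order $1+2n$, where $n<r$ is the number of initial vanishing sums $\sum\pm k_ia_i^l$, $l=0,1,\dots$. By Vandermonde's determinant, at most $2^{r-l-1}$ of these points have $n\ge l$. Hence
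\[
r2^{r-1}\le2^{r-1}+2^{r-1}+2(2^{r-1}-1),
\]
so $r\le3$. For $r=3$ at most one point has $n>0$, and the count gives $12\le2+4+4$, which is false. For $r=2$, the polynomial $k_1^2(u-a_2)-k_2^2(u-a_1)$ must be constant or vanish at $u=0$.
\end{proof}

We call a pole of $dx$ on $\Gamma$ an \emph{end}. The function $u$ vanishes at every end.

\begin{lemma}\label{ends}
Outside case {\rm(d)}, $V$ and the $W_j$ are regular at each end $p$, and $V(p)$ does not depend on $s$.
\end{lemma}
\begin{proof}
At an end $\epsilon\le1$. Suppose that $v_1$ or $v_0$ has a pole. Apply \eqref{square}, to a step with $c_j\neq0$, at the scale where $|U|=|s|^2$. The leading part of $U-\lambda_j$ must have three terms, so $v_1$ and $v_0$ have poles of orders $n$ and $2n$.

By \eqref{v1} some step then has $c_j=0$. At the scale where $|s^2u|=|sv_1|$, the leading part of $U-\lambda_j$ for this step has exactly two terms, a contradiction. So $V$ and the $W_j$ are regular at $p$, and $\Delta V(p)=0$ by \eqref{delta}.
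\end{proof}

\section{Proofs of the classification}\label{proofs}

In each case we intertwine $V$ with a potential from the list in Theorem \ref{main} that has a normalized chain. Lemmas \ref{descent} and \ref{steps} then give Darboux equivalence.

\subsection{Cases (a) and (b)}\label{jost}
Here $dx$ has a simple pole at each end. Choose an end $p$. In case (b), choose it so that $y_1(p)/y_2(p)$ is not a positive real number. Normalize $x$ and the energy so that $z=e^{-x}$ is a local coordinate, $u=4z^2+O(z^3)$ and $V(p)=0$. Then $\Phi(p)=-1$.

For a potential that is a power series in $z$ vanishing at $z=0$, let $\psi(\mu)=z^\mu(1+O(z))$ be the series solution with $E=-\mu^2$. Its coefficients are rational in $\mu$ and bounded at $\mu=\infty$. They have at most simple poles, at $\mu=-m/2$ with $m\ge1$. The residue is again a solution, so
\[
\Res_{\mu=-m/2}\psi(\mu)=r_m\,\psi(m/2)
\]
for some constant $r_m$.

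\begin{lemma}\label{crit}
Two such potentials, with data $r_m$ and $r_m^0$, are intertwined over the field of formal Laurent series if and only if there is a nonzero rational function $Q$ with $Q(-m/2)\,r_m=Q(m/2)\,r^0_m$ for all large $m$.
\end{lemma}
\begin{proof}
The lowest-order part in $z$ of an intertwiner commutes with $\partial^2$, so the intertwiner is regular at $z=0$. It therefore maps $\psi_0(\mu)$ to $Q(\mu)\psi(\mu)$ with $Q$ a polynomial, and taking residues gives the condition.

Conversely, after multiplying $Q$ by an even polynomial we may assume that it is a polynomial and that the condition holds for all $m$. Consider the gauge transformation sending $\psi_0(\pm\mu)$ to $Q(\pm\mu)\psi(\pm\mu)$. Up to sign, its entries are
\[
\frac{Q(\mu)\psi^{(i)}(\mu)\psi_0^{(j)}(-\mu)-Q(-\mu)\psi^{(i)}(-\mu)\psi_0^{(j)}(\mu)}{2\mu},\qquad i,j\in\{0,1\}.
\]
They are even in $\mu$ and of bounded degree, and their poles cancel. So they are polynomials in $E$.
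\end{proof}

Put $Y=sz$. As $s\to\infty$ with $Y$ fixed, $V$ tends to
\[
\bar V=4Y^2-4\gamma Y-2(Y\partial_Y)^2\log\bar\tau(Y),
\]
for some $\gamma\in\C$ and some polynomial $\bar\tau$. The Whittaker potential $4Y^2-4\gamma Y$ has the solution $Y^\mu e^{-2Y}{}_1F_1(\frac12+\mu-\gamma;1+2\mu;4Y)$. Its data $\rho_m(\gamma)$ are therefore nonzero multiples of $(\frac12-\gamma-\frac m2)_m$. For large $m$ they are nonzero exactly on the following set $\cS$: the even numbers if $\gamma\in\Z$, the odd numbers if $\gamma\in\Z+\frac12$, and all numbers otherwise. Note also that $\rho_m(\gamma+1)/\rho_m(\gamma)$ has the form $Q(m/2)/Q(-m/2)$.

\begin{lemma}\label{limit}
There is a nonzero $Q\in\C(\mu)$ such that, for all large $m$,
\[
r_m=s^m\Big(\rho_m(\gamma)\frac{Q(m/2)}{Q(-m/2)}+O(1/s)\Big).
\]
\end{lemma}
\begin{proof}
The nonzero poles of $\bar V$ are limits of apparent poles, so they have trivial monodromy. By Lemmas \ref{rigid} and \ref{crit}, the data $\bar r_m$ of $\bar V$ equal $\rho_m(\gamma)$ up to a factor of the stated form. It remains to compare $r_m$ with $\bar r_m$.

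Multiply $\tau$ by a power of $z$ to make it holomorphic. Write $\tau\psi=z^\mu\sum f_n(s,\mu)z^n$, and let $n_0$ be the order of $\bar\tau$ at $0$. Fix a generic $\mu$. Since the moving poles are apparent, $z^{-\mu}\tau\psi$ is holomorphic in a fixed disc in $z$. Normalize it on a generic circle $|Y|=R$. By the differential equation and the maximum principle, every limit as $s\to\infty$ is nonzero and holomorphic in $|Y|<R$. It is therefore a multiple of $Y^{-\mu}\bar\tau\bar\psi$, where $\bar\psi$ is the series solution for $\bar V$.

So if $f_{n_0}\sim C(\mu)s^i$, then $f_{n_0+m}=s^{i+m}(C(\mu)\bar f_m(\mu)+O(1/s))$, where $\Res_{-m/2}\bar f_m=\bar r_m$. The denominator of each $f_n$ is a function of $s$ times a function of $\mu$, so we may take residues term by term. Since $\Res_{-m/2}f_{n_0+m}=r_mf_{n_0}(s,m/2)$, we find $s^{-m}r_m\to\bar r_m\,C(-m/2)/C(m/2)$ for large $m$.
\end{proof}

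From now on $\mu=m/2$. Let $\omega_j(s)=W_j(p)$ and $P(s,\mu)=\prod_j(\omega_j-\mu)$. The chain maps $\psi$ to $P\,\sigma\psi$, and taking residues gives
\begin{equation}\label{rdiff}
P(s,-\mu)\,\sigma r_m=P(s,\mu)\,r_m .
\end{equation}
The poles of all the $r_m$ lie in one finite set, namely the zeros of the lowest coefficient of $\tau$.

\smallskip\noindent\emph{Strings of zeros.}
Delete from $P$ the constant $\omega_j$, and all pairs with $\omega_i(s+b)=-\omega_j(s)$ for some $b\in\Z$. The constant ones contribute to \eqref{rdiff} a factor independent of $s$. The pairs are removed by dividing $r_m$ by a function $Q(s,\mu)/Q(s,-\mu)$ with $Q$ rational. For large $m\in\cS$, the resulting function $\tilde r_m$ has degree $m$ and a bounded number of distinct poles.

The roots of the reduced $P(\cdot,\pm\mu)$ are branches of algebraic functions, each of the form $c\mu+c'+o(1)$. If the difference of two branches is not affine in $\mu$, it is an integer only for a set of $m$ of density zero. Indeed, otherwise infinitely many such pairs $m,m+h$ would occur with the same $h$, and the increment would be an integer that converges without being eventually constant. We discard these values of $m$.

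An integer difference between a root of $P(\cdot,\mu)$ and a root of $P(\cdot,-\mu)$ is then $a\mu+b$, and $a\ne0$ because of the deleted pairs. Move to the right along a class of $\C/\Z$. By \eqref{rdiff}, the order of $\tilde r_m$ rises after each root of $P(\cdot,\mu)$ and falls after each root of $P(\cdot,-\mu)$. It is never negative, since a stretch of poles would have length proportional to $\mu$.

So each root of $P(\cdot,\mu)$ can be joined to a root of $P(\cdot,-\mu)$ by a \emph{string} of zeros, of integer length $a\mu+b$ with $a>0$. The lengths add up to $m$. Moreover, the shear $s\mapsto s+a\mu+b$ maps the curve $\mu=\omega_j(s)$ onto a curve $\mu=-\omega_i(s)$. Hence $s+a\omega_j(s)$ is a M\"obius function. Either $\omega_j$ is affine, or
\begin{equation}\label{hyp}
\omega_j=-\frac{s-s_j}{a}-e+\frac Z{s-s_j},\qquad Z\ne0 .
\end{equation}
Each remaining $\omega_j$ thus has degree one at infinity, and $P(s,\mu)/P(s,-\mu)=1+m/s+\cdots$ for large $m$. A nonzero solution of \eqref{rdiff} then has degree $m$. By Lemma \ref{limit}, $r_m=0$ for large $m\notin\cS$.

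It now suffices to find a potential in the list with the same reduced $P$, up to integer translations of $s$ in its factors, and with the same $\gamma$ modulo $\Z$. For then \eqref{rdiff} gives $r_m=C_m\,r_m^0\,Q(s,\mu)/Q(s,-\mu)$ with constants $C_m$. By Lemma \ref{limit}, $C_m$ has the form $Q(\mu)/Q(-\mu)$, and Lemma \ref{crit} applies.

\smallskip\noindent\emph{Some $\omega_j$ has the form \eqref{hyp}.}
Its partner $\omega_i$ has parameters $(a,Z,-e)$, and $s_i-s_j+a(\mu+e)\in\Z$. Let $n$ factors have parameters $(a,Z,e)$. Comparing $\mu$ with $\mu+1$ shows that the multiset of their $s_j$ modulo $\Z$ is invariant under translation by $a$. Hence $na\in\Z$.

The strings of these factors have total length $2na\mu+O(1)$, which is at most $m$. So $na=1$, and there are no other factors. It follows that $e=0$, that the $s_j$ form one orbit under $1/n$, and that $\mu\in\Z$. Thus $\gamma\in\Z$, and these are the data of (vi) with $k=n$.

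\smallskip\noindent\emph{All $\omega_j$ are affine.}
Write $\omega_j=-(s-\beta_j)/\alpha_j$. The strings start at the points $\beta_j-\alpha_j\mu$ and stop at the points $\beta_j+\alpha_j\mu$. Also $\sum\alpha_j=-\Phi(p)=1$.

In case (a), $\alpha_j=\pm1/k_1$. No string can start at the extreme right, so all signs are positive. The multiset of the $k_1$ classes $\beta_j$ is then invariant under $m/k_1$. There are two possibilities.
\begin{itemize}
\item If $\cS$ contains odd numbers, or if $k_1$ is odd, the multiset is one orbit under $1/k_1$. These are the data of the superpotential $-S\coth x+\gamma/\sinh x$, which gives (v) in the variable $x/2$.
\item Otherwise $\gamma\in\Z$, and the multiset consists of two orbits under $2/k_1$. These are the data of (v) with $\alpha=k_1s+\alpha_0$ and $\beta$ constant. Indeed, the two steps that raise $\alpha$ by $2$ have $\omega=-(\alpha+1\pm\beta)$.
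\end{itemize}

In case (b), put $k=k_1=k_2$ and $A_i=-1/y_i(p)$. Then $\alpha_j\in\{\pm A_1,\pm A_2\}$ and $A_1+A_2=1/k$. We claim that every string runs from slope $-A_1$ to $A_2$, or from $-A_2$ to $A_1$. If the $A_i$ are not real, no other difference of slopes is positive. If they are real, they have opposite signs by the choice of $p$. The number of strings that cross slope $0$ is then $k-k=0$, and the claim again follows.

Hence there are exactly $k$ factors with $\alpha_j=A_1$ and $k$ with $\alpha_j=A_2$. Their multisets of classes $\beta_j$ differ by the translation $\mu/k$. So each multiset is one orbit under $1/k$, and $\cS$ consists of a single parity class. If $\cS$ is even, the orbits coincide and $\gamma\in\Z$. If $\cS$ is odd, they differ by $1/2k$ and $\gamma\in\Z+\frac12$. By \eqref{famI} and \eqref{famII}, these are the data of $\VI(S)$ and $\VII(S)$, built on the function $u/k^2$.

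\subsection{A reflection symmetry}
In cases (c), (d) and (e), let $\iota$ change the signs of all the $y_i$. This involution reverses $dx$, so the functions $-\iota W_j$ form a chain for $\iota V$ with the same $\lambda_j$.

In case (d) we have $u=k_1^2/x^2$. Equations \eqref{v1} and \eqref{v0} give
\begin{equation}\label{Ud}
U=Ax^2+bs+b_0-\frac{2Z}x+\frac{q(s)}{x^2},
\end{equation}
with $q$ a quadratic polynomial.

\begin{lemma}\label{even}
Consider case {\rm(c)}, case {\rm(e)}, or case {\rm(d)} with $A\ne0$. Suppose that $V\in\C(y_1,\dots,y_r)(s)$, that $\iota U=U$, and that $\sum(W_j+\iota W_j)$ vanishes at an end. Then $\iota V=V$.
\end{lemma}
\begin{proof}
Let $h=(\log(\tau/\iota\tau))'$, so that $V-\iota V=-2h'$, and suppose that $h\neq0$. Take leading parts with respect to the degree in $s$ in cases (c) and (e), and at the scale $|x|^2=|s|$ in case (d). By \eqref{square}, $W_j$ and $-\iota W_j$ have the same leading part.

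Subtracting the two chains shows that $W_j+\iota W_j$ equals $-h'/W_j$ to leading order. It also gives $\sum(W_j+\iota W_j)=-\Delta h$, where the constant of integration vanishes by evaluation at the end. Hence $\bar h$ is annihilated by the vector field $\partial_s-(\sum1/\bar W_j)\,\partial_x$. So is $\bar V$, by \eqref{delta}.

By homogeneity $\bar h=c\bar V^{-n}$ with $n>0$, and $n$ is an integer because $\iota h=h$. The periods of $h\,dx$ lie in $2\pi i\Z$. Over a fixed rescaled cycle they tend to zero as $s\to\infty$. Thus $\bar V^{-n}dx$ has no residues.

In cases (c) and (e), however, \eqref{dx} shows that the residues over $u=0$ are nonzero multiples of $\sum_{a_i\ne0}\pm k_ia_i^{-n-1/2}$. These do not vanish for all choices of signs. In case (d) the same argument applies to
\[
2\sqrt A\,x=\sqrt{\bar V-a_+}+\sqrt{\bar V-a_-},\qquad a_\pm=(b\pm2k_1\sqrt A)s .
\]
This is the desired contradiction.
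\end{proof}

We need one more identity. By \eqref{delta}, $\sum W_j+\Delta(\log\tau)'$ is the sum of an element of $K_0[s]$ and a proper rational function $\chi(s)$. Take a pole of $u$ with $\kappa=\kappa_p>0$, and let $-2Z_0$ be the residue of $V$ there. Then $W_j=-\ell_j/x+Z_0/\ell_j+O(x)$, with $\ell_j$ affine in $s$. Each step moves the exponent by $\pm1$, and the net displacement is $\kappa$. Hence
\[
\sum_j\frac1{\ell_j}=\sum_{n=0}^{\kappa-1}\frac1{\kappa s+\ell_0+n}
\]
for some constant $\ell_0$. The residues of a difference $\Delta f$ add up to zero in each class of $\C/\Z$. Comparing constant terms in $x$, we obtain:
\begin{equation}\label{chi}
\begin{gathered}
\text{the residues of $\chi$ add up to $Z_0/\kappa$ in each of $\kappa$ classes of $\C/\Z$,}\\
\text{and to $0$ in every other class.}
\end{gathered}
\end{equation}

\subsection{The remaining cases}

\noindent\emph{The case $\nu=1$.}
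We may take $u=e^x$. By \eqref{v0}, $U=Au^2+(s+B)u+C$. By \eqref{rec}, all poles of $V$ with $u\in\C^*$ are moving, hence apparent. We have $A\ne0$, since $W_1^2-W_1'$ has a pole of even order at $u=\infty$. Comparing the terms in $u$ in \eqref{delta} gives $2k\sqrt A=1$ for an integer $k$. Thus $U$ is of type (iv), and Lemma \ref{rigid} intertwines it with $V$.

\smallskip\noindent\emph{Case (d).}
Here $U$ is given by \eqref{Ud}. By \eqref{rec}, all poles with $x\in\C^*$ are apparent. At $x=0$ we have $V\sim S(S-1)/x^2$ with $S=k_1s+s_0$.

If $A=0$, then $b=0$ by \eqref{delta}, and Lemma \ref{rigid} intertwines $V$ with (iii).

If $A\ne0$, then $W_j=\pm\sqrt A\,x+O(1/x)$ at infinity. Hence $\chi=0$, and $Z=0$ by \eqref{chi}. By Lemma \ref{even}, $V$ is even. Lemma \ref{rigid}, in the variable $x^2$, intertwines it with $Ax^2+bs+b_0+S(S-1)/x^2$. This potential is of type (ii). It has a normalized chain, with the same signs at $0$ and $\infty$ as the chain of $V$.

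\smallskip\noindent\emph{Case (c).}
On the rational curve of $\C(y_1,y_2)$, the form $dx$ has two simple poles and no zeros. So we may take $e^{2x}$ as coordinate, with $\iota$ acting by $x\mapsto-x$ and fixing the two poles of $u$. There are two points with finite $x$ at which $u$ and $\Phi$ have simple zeros, and $\sqrt u$ is branched there. By Lemma \ref{finite}, $V$ is a function on this rational curve, no $c_j$ is zero, and $V$ is apparent away from the ends and the poles of $u$.

By \eqref{v1} and \eqref{v0}, the $\iota$-odd part of $U$ is $C_0/\Phi$. It vanishes, because $V$ has no residue at the zeros of $\Phi$. So $V$ takes the same value at both ends, and $W_j+\iota W_j$ vanishes there. Lemma \ref{even} shows that $V$ is even.

On the line of $\cosh2x$ there remain three regular singular points, by Lemmas \ref{poles} and \ref{ends}. The exponents at the poles of $u$ are affine in $s$, with slopes $k_1\pm k_2$. Lemma \ref{rigid} intertwines $V$ with (v).

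\smallskip\noindent\emph{Case (e).}
Put $k=k_1=k_2$, and scale $x$ so that $a_2=1$. Then $\Gamma$ is the sphere with coordinate $g=y_1+y_2$, and
\[
dx=\frac{4kg^2\,dg}{(g^2+1)^2},\qquad \iota g=-g .
\]
The special points are $g=\infty$, where $\kappa_p=2k$, the ends $g=\pm i$, and $g=0$. All other singularities are apparent. By \eqref{v1} and \eqref{v0}, the odd part of $U$ is $C_0/\Phi$, which vanishes at the ends. So we may assume that $V=0$ at both ends. We proceed in four steps.

\emph{Step 1: the point $g=0$ is regular singular.}
There $x\sim g^3$ and $\Phi\sim g^3$ up to constants, and $v_1=O(g^{-4})$ by \eqref{v1}. To leading order $w_j=\pm y_1$, and these signs describe a closed walk on $\Z$. By \eqref{bj}, the term of order $g^{-5}$ in the $j$th summand of \eqref{v0} depends only on the edge crossed, and changes sign with the direction. So these terms cancel. The sum is odd in $g$, and hence $v_0=O(g^{-6})$. Thus $V=O(x^{-2})$, with exponents independent of $s$ and $E$.

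\emph{Step 2: $V$ is even.}
Let $\omega_j$ and $\tilde\omega_j=\pm\omega_j$ be the values of $W_j$ at the two ends. Let $\pm b\neq0$ and $2Z_\pm$ be the residues of $dx$ and $V\,dx$ there. The $Z_\pm$ do not depend on $s$, by \eqref{delta}. If $\omega_j=0$ for some $j$, then $Z_\pm=0$. If $\omega_j\ne0$, the residue theorem for $W_j\,dx$ gives
\begin{equation}\label{fuchs}
b(\omega_j-\tilde\omega_j)+Z_+/\omega_j+Z_-/\tilde\omega_j=\pm2ks+\mathrm{const},
\end{equation}
where the sign is determined by that of $w_j$ at $g=\infty$.

For $c_j=1$ we have $\tilde\omega_j=-\omega_j$. Comparing the degrees of the two sides as rational maps shows that $\omega_j$ is affine and that $Z_+=Z_-=:Z$. The even part of $U$ contributes opposite residues at the two ends, so $Z$ is a nonzero multiple of $C_0$.

Suppose that $Z\ne0$. For $c_j=0$ the function $\omega_j$ is bounded at $s=\infty$, so \eqref{fuchs} gives $\omega_j=2Z/(\pm2ks+\mathrm{const})$. Now $\chi$ is the proper part of $\sum\omega_j$. Its residues are therefore integer multiples of $Z/k$, with total $\pm Z$. They cannot be distributed equally among $2k$ classes, which contradicts \eqref{chi}.

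So $Z=0$ and $U$ is even. By \eqref{fuchs}, every step with $c_j=0$ has $\omega_j=0$, that is, $\lambda_j=0$. Lemma \ref{even} now shows that $V$ is even, and then the $W_j$ are odd.

\emph{Step 3: on the $g^2$-line, the monodromy at $0$ is scalar.}
Suppose not. Let $\varphi_0$ be a Frobenius solution at $g=0$ whose exponent has the largest real part. Since $N$ is even, the operator $T$ of the chain commutes with $\iota$. It therefore maps $\varphi_0$ to a multiple of $\sigma\varphi_0$.

Let $\varphi_\pm$ be the Frobenius solutions at $g=\infty$. Each step annihilates exactly one of the two at $E=\lambda_j$. So $T\varphi_\pm=t_\pm\,\sigma\varphi_\pm$, where $t_+/t_-$ has order $\pm k\ne0$ along $E=0$. The quotient
\[
\mathsf m=\Wr(\varphi_+,\varphi_0)/\Wr(\varphi_-,\varphi_0)
\]
satisfies $\mathsf m=(t_+/t_-)\,\sigma\mathsf m$. But a nonzero meromorphic function of $(s,E)$ has the same order along $E=0$ as its shift. Hence one of the two Wronskians vanishes identically.

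This is impossible. The ray $g>0$ is a straight segment in $x$, which we indent at the apparent poles. Choose $s$ so that the solution $\varphi_\pm$ in question is the recessive one at $g=\infty$, and let $E\to-\infty$. By the Bessel asymptotics at the two endpoints \cite[Chapter 12]{Olv}, the logarithmic derivatives of $\varphi_\pm$ and $\varphi_0$ at an interior point are asymptotic to opposite square roots of $-E$.

\emph{Step 4: identification.}
Steps 1--3 also apply to the potential $\VI(S)$ built on $u/k^2$. For both potentials, the system for $(\psi,g\psi')$ is defined on the $g^2$-line. Multiplication by $g^{1/2}$ or $g^{-1/2}$ makes its monodromy at $0$ trivial. At $g^2=-1$ both systems have formal solutions $e^{\pm\sqrt{-E}\,x}$ times formal meromorphic series.

The trace of the monodromy around this point is determined by the exponents at $g=\infty$. It is independent of $E$, unlike the formal trace, and we choose $s_0$ so that it is the same for both systems. Lemma \ref{rigid} then intertwines $V$ with $\VI(S)$. This completes the proof of Theorem \ref{main}.

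\smallskip\noindent\emph{Proof of Theorem \ref{implicit}.}
The chains were verified in Section \ref{results}. The leading coefficient $u'$ of $V'$ is a Darboux invariant. For $\VI$ and $\VII$, the function $u$ behaves like $(x-x_0)^{-2/3}$ at $g=0$. In (ii)--(vi) it is meromorphic in $x$. The same is true for every unbounded chain of length one, since then $\nu=1$ or $w_1'=w_1^2+c_1$. Finally, let $a_1a_2\ne0$. For large $m$, the data $r_m$ at the end chosen in Section \ref{jost} are nonzero exactly for even $m$ in the case of $\VI$, and exactly for odd $m$ in the case of $\VII$. By Lemma \ref{crit}, the two potentials are not intertwined. \qed

\section{Summary and conclusions}

We have determined, up to Darboux equivalence, all potentials that are shape invariant under a translation in any number of steps, when the superpotentials are rational in the parameter. Within this class, iterated Darboux transformations of the five classical families give everything except the parameter-free potentials and two implicit families. In particular, every such potential is equivalent to one that is at most quadratic in the parameter.

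Two questions are not addressed here. The classification is algebraic, and does not say which Darboux transforms are regular on a given real interval. It also does not cover intertwiners of higher order whose factorization energies are irrational algebraic functions of $s$. We expect further Natanzon potentials to appear in that setting.

\end{document}
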